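\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bX}{\bm{X}}\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}
\newcommand{\bU}{\bm{U}}\newcommand{\bS}{\bm{S}}\newcommand{\bD}{\bm{D}}
\newcommand{\bT}{\bm{T}}
\newcommand{\tS}{\tilde{\bm{S}}}\newcommand{\tY}{\tilde{\bm{Y}}}
\newcommand{\tD}{\tilde{\bm{D}}}\newcommand{\tT}{\tilde{\bm{T}}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Compress-Forward Is the Optimal Oblivious Relay for Every Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oblivious relay observes a codeword through a discrete memoryless channel and describes its observation to a receiver over a rate-limited link, without knowing the codebook. Compress-forward is known to be optimal in this setting when the codewords are drawn independently at random. We prove that it is optimal for every code of a given composition, and that it suffices to hide from the relay the order of the code's coordinates. For any relay mapping, there is a mixture of memoryless quantize-and-bin relays of the same rate that delivers as much information, up to a sublinear term, for all randomly interleaved codes at once. The receiver may also have a direct observation of the codeword. The proof extracts a test channel from the relay mapping and interpolates between the two.

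Two exact characterizations follow for the channel without a direct observation. The least link rate for a given code of rate $R$ is $R$ plus the least value of $I(Y;U|X)$ among the test channels over which that code is decodable. The least link rate at which one relay serves every rate-$R$ code that is good for a reference channel has a single-letter formula, expressed through the more capable order. This last result needs no codebook prior.
\end{abstract}

\section{Introduction}
Consider a transmitter that reaches a receiver through a relay. The first hop is a discrete memoryless channel (DMC) $W$, and the second is a noiseless link of rate $B$. The relay is \emph{oblivious}: it must operate without the codebook shared by the other two nodes. This setting, also called the information bottleneck (IB) channel, is a standard model for a radio head in a cloud radio access network.

Sanderovich \emph{et al.} \cite{SSSK} expressed obliviousness by drawing the codebook at random, with IID symbols of law $P$, and concealing the outcome from the relay. The largest achievable rate is then
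\begin{equation}\label{eq:IB}
\max_{P_{U|Y}} I(X;U)\qquad\text{s.t.}\quad I(Y;U)\le B,
\end{equation}
where $X\to Y\to U$. It is attained by compress-forward \cite{CEG}, in which the relay quantizes its observation according to a memoryless test channel $P_{U|Y}$. The same model has been solved with a direct link \cite{SES}, with several users \cite{TY}, and with several relays whose observations are conditionally independent \cite{AZCS}. Wu and Joudeh \cite{WJ} asked whether the relay can profit from structure in the codebook. They proved that \eqref{eq:IB} is unchanged when the codewords are drawn independently from a type class.

\subsection{Structured Codes}
These results identify the best relay for a code that achieves the mutual information of the cascade $X\to U$, as a random code does. For any other code, \eqref{eq:IB} is only an upper bound, and it does not say which relay to use. The channel input has memory, so there is no evident reason for memoryless quantization to be optimal. The relay might do better by forwarding parities of its observations, a possibility raised in \cite{HPS} and excluded there for IID inputs. A relay that knows the code can certainly use its structure, either by decoding or by forwarding soft estimates \cite{BSC}.

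We determine the best relay for an arbitrary code under a very weak form of obliviousness. The relay may be designed for the code at hand, with full knowledge of its rate, its distance spectrum or its parity-check graph. Only the order in which the coordinates are transmitted is hidden from it. The ensemble thus consists of the permuted copies of a single code, objects that were used for source coding in \cite{AD,WJ}. We show that this uncertainty already makes memoryless compress-forward optimal.

\subsection{Obliviousness Without a Prior}
One may also ask for a relay that works with whichever good code the end nodes select. To formalize this, fix a reference channel $V$ for which the codes are designed, and require one relay to serve every code of rate $R$ that is reliable over $V$. No distribution on codebooks is involved. This class of codes is closed under permutations, so our result applies to it and leads to a single-letter formula. The formula differs from \eqref{eq:IB}. In particular, the link rate need not vanish as $R\to0$.

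\subsection{Contributions and Organization}
Our main contribution is a converse that holds code by code. From an arbitrary relay mapping we construct a random test channel, whose law does not depend on the code. Compress-forward with this test channel is at least as informative as the original mapping for every interleaved code of the given composition. Second, we find the least link rate needed by a given code. Third, we solve the problem without a prior.

The usual single-letterization bounds one mutual information, which is not enough to compare two relays on all codes. We instead replace the relay by a memoryless channel on one batch of coordinates at a time. This plan follows the interpolation method of statistical physics \cite{GT,BM}. The error terms are controlled by the pinning argument of \cite{Mon,RT}, and the test channel is built from extrinsic information in the sense of \cite{AKB}. The new point is that the interpolation can be carried out when neither the code nor the relay has any structure. The achievability proof uses the exponential representation of Li and El Gamal \cite{LE}, whose Poisson form was applied to oblivious relaying with random codes in \cite{LAL}.

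Section~\ref{sec:setup} defines the model and Section~\ref{sec:results} states the results. They are proved in Sections~\ref{sec:ach} to~\ref{sec:rates}. Section~\ref{sec:conclusion} lists what remains open, and two auxiliary lemmas are proved in the appendix.

\subsection{Notation}
Alphabets are finite unless stated otherwise, and logarithms are natural. Bold letters denote sequences of length $n$, and $\bX_J$ is the restriction of $\bX$ to $J\subseteq[n]=\{1,\dots,n\}$. The type class of $P$ is $\mathcal T_n(P)$. A subscript, as in $H_\gamma$ or $I_\gamma$, names the distribution under which a quantity is computed. We write $I(P,V)$ for the mutual information across a channel $V$ with input law $P$, and $W\cdot Q$ for the cascade of two channels. The binary entropy function is $h$, the Hamming distance is $d_{\mathrm H}$, and $|a|^+=\max\{a,0\}$. Standard facts about types are taken from \cite{CK}.

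\section{Problem Setup}\label{sec:setup}
We work with a DMC $W=P_{YZ|X}$, where $Y$ is observed by the relay and $Z$ by the receiver. The two outputs may be arbitrarily correlated given $X$. The IB channel is the case of constant $Z$. We write $S=(X,Z)$, with alphabet $\cS$.

The codeword $\bX$ has an arbitrary distribution $\mu$ on a type class $\mathcal T_n(P)$. A code $\mathcal C_n\subseteq\mathcal T_n(P)$ corresponds to the uniform distribution on $\mathcal C_n$. Let $(\bY,\bZ)$ be the output of $W^n$. The interleaver $\Pi$ is a uniform permutation of $[n]$, independent of $(\bX,\bY,\bZ)$, and code position $j$ is transmitted in time slot $\Pi(j)$. A tilde marks a sequence listed in slot order, so that $\tilde Y_{\Pi(j)}=Y_j$.

A \emph{relay of rate $B$} is a mapping
\begin{equation}
L=\varphi(\tY,\Omega)\in[\lfloor e^{nB}\rfloor],
\end{equation}
where $\Omega$ is independent randomness shared with the receiver. The mapping may be chosen with knowledge of $\mu$, but it has no access to $\Pi$. The receiver knows $\mu$ and observes $(L,\bZ,\Pi,\Omega)$. The information delivered to it per channel use is
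\begin{equation}
\mathsf J(\mu,\varphi)\triangleq\frac1n I(\bX;L,\bZ|\Pi,\Omega).
\end{equation}

A \emph{test channel} is a channel $Q=P_{U|Y}$. Its \emph{cost} is
\begin{equation}
c(Q)\triangleq I(Y;U|X,Z),
\end{equation}
computed under $P\times W\times Q$. Let $\bU$ be the output of $Q^n$ with input $\bY$, and define the information densities
\[
\imath_0\triangleq\log\frac{P_{\bZ|\bX}(\bZ|\bX)}{P_{\bZ}(\bZ)},\qquad
\imath_Q\triangleq\log\frac{P_{\bZ\bU|\bX}(\bZ,\bU|\bX)}{P_{\bZ\bU}(\bZ,\bU)}.
\]
Our results are stated in terms of
\begin{equation}\label{eq:Psi}
\Psi(\mu,Q,B)\triangleq\frac1n\,\E\min\big\{\imath_Q,\ \imath_0+n(B-c(Q))\big\}.
\end{equation}
This quantity depends on the code only through its behavior over memoryless channels.

\section{Main Results and Discussions}\label{sec:results}
\subsection{Optimality of Compress-Forward}
Let $\varphi_{Q,B}$ be the compress-forward relay that simulates $Q^n$ and sends a random bin index of the output. It is defined in Section~\ref{sec:ach} and depends only on $n$, $Q$ and $B$.

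\begin{theorem}\label{thm:ach}
There is a constant $a$, depending only on $|\cY|$, such that the relay $\varphi_{Q,B}$ satisfies
\[
\frac1n I(\bX;L,\bZ|\Pi=\pi,\Omega)\ge\Psi(\mu,Q,B)-\frac{a}{\sqrt n}
\]
for every type $P$, every distribution $\mu$ on $\mathcal T_n(P)$ and every permutation $\pi$.
\end{theorem}
\begin{proof} See Section~\ref{sec:ach}. \end{proof}

The main result of the paper is that no relay does better.

\begin{theorem}\label{thm:conv}
There is a sequence $\epsilon_n\to0$, depending only on the alphabet sizes, with the following property. For every type $P$ and every relay $\varphi$ of rate $B$, there is a random test channel $\Theta$, taking finitely many values, such that
\[
\mathsf J(\mu,\varphi)\le\E\,\Psi(\mu,\Theta,B)+\epsilon_n
\]
simultaneously for all distributions $\mu$ on $\mathcal T_n(P)$.
\end{theorem}
\begin{proof} See Section~\ref{sec:conv}. \end{proof}

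Drawing $\Theta$ from the shared randomness and combining the two theorems gives the following.

\begin{corollary}\label{cor:complete}
For every type $P$ and every relay $\varphi$ of rate $B$, there is a mixture $\varphi'$ of the relays $\varphi_{Q,B}$ with $\mathsf J(\mu,\varphi')\ge\mathsf J(\mu,\varphi)-o(1)$ for all $\mu$ on $\mathcal T_n(P)$. Moreover,
\[
\sup_\varphi\mathsf J(\mu,\varphi)=\sup_Q\Psi(\mu,Q,B)+o(1).
\]
Both $o(1)$ terms are uniform in $P$, $\mu$, $B$ and $\varphi$.
\end{corollary}

Thus knowing a code up to the order of its coordinates helps the relay only in choosing a test channel. Parities, layered descriptions and structured quantizers bring no first-order gain for any code.

\begin{remark}
Take any ensemble of codes of composition $P$ whose law is invariant under coordinate permutations. Since $\E\,\imath_Q\le nI(X;Z,U)$ and $\E\,\imath_0\le nI(X;Z)$, Theorem~\ref{thm:conv} and Fano's inequality bound its achievable rates by
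\[
\sup_Q\min\{I(X;Z,U),\ I(X;Z)+B-I(Y;U|X,Z)\}.
\]
This is the compress-forward rate, and for constant $Z$ it equals \eqref{eq:IB}. The converse in \cite[Theorem~2]{WJ} is the case of independent codewords.
\end{remark}

\subsection{The Link Rate of a Given Code}
In the rest of this section $Z$ is constant. Fix $P$ with full support and types $P_n\to P$, and compute $c(Q)$ under $P$. A \emph{code sequence of rate $R$} is a sequence $\mathcal C=(\mathcal C_n)$ with $\mathcal C_n\subseteq\mathcal T_n(P_n)$ and $\frac1n\log|\mathcal C_n|\to R$.

We call $\mathcal C$ \emph{decodable} from an observation if the conditional entropy of $\bX$ given that observation is $o(n)$. By the inequalities of Markov and Fano, this is equivalent to list decoding with lists of size $e^{o(n)}$ and vanishing error probability. A random check of $o(n)$ nats resolves such a list. Let $B^\ast(\mathcal C)$ be the infimum of the rates $B$ for which some sequence of relays makes $\mathcal C$ decodable from $(L,\Pi,\Omega)$.

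\begin{theorem}\label{thm:code}
For every code sequence $\mathcal C$ of rate $R$,
\[
B^\ast(\mathcal C)=R+\inf_{(Q_n)}\ \limsup_{n\to\infty}c(Q_n),
\]
where the infimum is over the sequences of test channels such that $\mathcal C$ is decodable over the DMCs $W\cdot Q_n$. An empty infimum is $+\infty$.
\end{theorem}
\begin{proof} See Section~\ref{sec:code}. \end{proof}

If the relay knew $\Pi$ and could decode, the link rate $R$ would suffice. The second term is therefore the exact price of hiding the order of the coordinates.

\subsection{Relaying Without a Prior}
Let $V$ be a DMC with input alphabet $\mathcal X$. A code sequence is \emph{$V$-good} if its average error probability over $V$ tends to zero. Let $B^\ast(V,R)$ be the infimum of the rates $B$ for which a single sequence of relays makes every $V$-good code sequence of rate $R$ decodable from $(L,\Omega)$. No interleaver is used here.

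Following K\"orner and Marton \cite{KM}, we say that $W\cdot Q$ is \emph{more capable} than $V$ if $I(\nu,W\cdot Q)\ge I(\nu,V)$ for every input law $\nu$.

\begin{theorem}\label{thm:free}
For $0<R<I(P,V)$,
\begin{equation}\label{eq:free}
B^\ast(V,R)=R+\min\big\{I(Y;U|X):\ W\cdot P_{U|Y}\text{ is more capable than }V\big\},
\end{equation}
where $X\sim P$, the variable $U$ may take values in any standard Borel space, and an empty minimum is $+\infty$.
\end{theorem}
\begin{proof} See Section~\ref{sec:free}. \end{proof}

\begin{corollary}\label{cor:examples}
Let $0<R<I(P,V)$.
\begin{enumerate}
\item If $V=W$, then $B^\ast(V,R)=R+H(Y^\ast|X)$, where $Y^\ast=P_{X|Y}(\cdot|Y)$ is the minimal sufficient statistic.
\item Let $P$ be uniform on $\{0,1\}$. If $W$ and $V$ are binary symmetric with crossover probabilities $p$ and $p*\delta=p(1-\delta)+\delta(1-p)$, where $p,\delta\in[0,\frac12)$, then $B^\ast(V,R)=R+h(p*\delta)-h(\delta)$.
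\end{enumerate}
Both values are unchanged if decodability is replaced by vanishing block error probability.
\end{corollary}
\begin{proof} See Section~\ref{sec:examples}. \end{proof}

In the first case the optimal relay bins its sufficient statistic without quantizing, as in hash-and-forward \cite{CKim}. The difference from the Bayesian model can be large. On a binary symmetric channel with $p=0.11$, a random code of rate $0.1$ bit needs a link of about $0.17$ bit by \eqref{eq:IB}. Serving every $W$-good code of that rate takes about $0.60$ bit.

\section{Achievability}\label{sec:ach}
We prove Theorem~\ref{thm:ach}. Permuting the coordinates of $\mu$ does not change $\Psi$, so we take $\pi$ to be the identity. Constants in $O(\cdot)$ depend only on $|\cY|$ in this section.

\subsection{The Relay Mapping}
The shared randomness is $\Omega=(E,b)$. Here $E=(E_{\bm u})_{\bm u\in\mathcal U^n}$ is a family of independent unit exponential variables, and $b:\mathcal U^n\to[\lfloor e^{nB}\rfloor]$ is an independent uniformly random function. On observing $\bm y$, the relay computes
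\[
\bm u(\bm y)=\arg\min_{\bm u}\frac{E_{\bm u}}{Q^n(\bm u|\bm y)}
\]
and sends $b(\bm u(\bm y))$. Let $\tau_{\bm y}$ be the value of the minimum.

We use three elementary properties of exponential variables. The minimizer has law $Q^n(\cdot|\bm y)$. The variable $\tau_{\bm y}$ is unit exponential and independent of the minimizer. Given both, the variables $E_{\bm u'}-\tau_{\bm y}Q^n(\bm u'|\bm y)$, $\bm u'\ne\bm u(\bm y)$, are independent unit exponentials.

In particular, $\bU=\bm u(\bY)$ has the memoryless law used in \eqref{eq:Psi}. Put
\[
\xi\triangleq\log\frac{Q^n(\bU|\bY)}{P_{\bU|\bS}(\bU|\bS)}
=\sum_{j=1}^n\log\frac{P_{Y|SU}(Y_j|S_j,U_j)}{P_{Y|S}(Y_j|S_j)}.
\]
Given $\bX$, the terms are independent, their variances are bounded in terms of $|\cY|$, and their means add up to $nc(Q)$. Hence
\begin{equation}\label{eq:xi}
\E|\xi-nc(Q)|=O(\sqrt n).
\end{equation}

\subsection{Analysis}
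We bound the last two terms of
\begin{equation}\label{eq:split}
I(\bX;L,\bZ|\Omega)=\E\,\imath_0+H(L|\bZ,\Omega)-H(L|\bS,\Omega).
\end{equation}

List $\mathcal U^n$ in increasing order of $E_{\bm u}/P_{\bU|\bS}(\bm u|\bS)$, and let $\rho$ be the rank of $\bU$. Given $(\bS,\bY,\bU,\tau_{\bY})$, another sequence $\bm u'$ precedes $\bU$ with probability at most $\tau_{\bY}e^{\xi}P_{\bU|\bS}(\bm u'|\bS)$. Therefore
\begin{equation}\label{eq:rank}
\E[\rho\,|\,\bS,\bY,\bU]\le1+e^{\xi}.
\end{equation}
As $\E e^{-\xi}\le1$, Jensen's inequality gives $\E\log\rho\le nc(Q)+\log2$. Comparing the law of $\rho$ with the pmf proportional to $r^{-1-1/n}$, $r\ge1$, we get
\begin{equation}\label{eq:upper}
H(L|\bS,\Omega)\le H(\rho)\le\Big(1+\frac1n\Big)\E\log\rho+\log(n+1)\le nc(Q)+O(\sqrt n).
\end{equation}

Next, let $p(\cdot)$ be the conditional pmf of $\bU$ given $(\bZ,E)$. Averaged over $b$, the mass that $p$ gives to the bin of $\bU$ is at most $p(\bU)+2e^{-nB}$. By Jensen's inequality,
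\[
H(L|\bZ,\Omega)\ge\E\min\{nB,-\log p(\bU)\}-\log3.
\]
Let $\tau^\ast=\max_{\bm y}\tau_{\bm y}$. If $\bm u(\bm y)=\bm u$, then $Q^n(\bm u|\bm y)\tau^\ast/E_{\bm u}\ge1$. Averaging over $\bm y$ given $\bZ$ yields $p(\bm u)\le P_{\bU|\bZ}(\bm u|\bZ)\tau^\ast/E_{\bm u}$. Since $E_{\bU}=\tau_{\bY}Q^n(\bU|\bY)$, it follows that
\[
-\log p(\bU)\ge\xi+\imath_Q-\imath_0-\log(\tau^\ast/\tau_{\bY}).
\]
The last logarithm is nonnegative. Its mean is at most $\log(1+n\log|\cY|)+1$, because $\E\tau^\ast\le1+n\log|\cY|$. Together with \eqref{eq:xi}, this gives
\begin{equation}\label{eq:lower}
H(L|\bZ,\Omega)\ge\E\min\{nB,\ nc(Q)+\imath_Q-\imath_0\}-O(\sqrt n).
\end{equation}
Substituting \eqref{eq:upper} and \eqref{eq:lower} into \eqref{eq:split} proves Theorem~\ref{thm:ach}.

\begin{remark}\label{rem:block}
Let $Z$ be constant and $B>R+c(Q)$. For any code sequence of rate $R$, the receiver can then recover $\bU$ with vanishing error probability. Indeed, by \eqref{eq:xi} and \eqref{eq:rank}, $\rho\le e^{n(c(Q)+\epsilon)}$ with probability tending to one, for every $\epsilon>0$. So $\bU$ lies in a list of at most $|\mathcal C_n|e^{n(c(Q)+\epsilon)}$ sequences determined by the code and $E$. For small $\epsilon$, the probability that another member of this list shares its bin tends to zero.
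\end{remark}

\section{Converse}\label{sec:conv}
We prove Theorem~\ref{thm:conv}. It is enough to treat a deterministic relay $L=\varphi(\tY)$, since the general case follows by conditioning on $\Omega$ and mixing the laws of $\Theta$.

We attach to each slot a label that summarizes what $L$ says about the symbol in that slot when most other symbols are known. The empirical law of these labels is the test channel. We then show that the labels are as useful to the receiver as $L$, and that the relay has already paid their cost.

\subsection{Preliminaries}
For an alphabet $\mathcal O$, let $\eta(\delta)=h(\min\{\delta,\frac12\})+\delta\log|\mathcal O|$. This function is continuous, concave and nondecreasing, and $\eta(0)=0$.

\begin{lemma}\label{lem:couple}
Let $\bm O$ and $\bm O'$ be random sequences in $\mathcal O^n$.
\begin{enumerate}
\item[(a)] If $\E\,d_{\mathrm H}(\bm O,\bm O')\le n\delta$, then $|H(A|\bm O,G)-H(A|\bm O',G)|\le n\eta(\delta)$ for all finitely valued $A$ and $G$.
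\item[(b)] Fix $\bm v\in\mathcal V^n$ of type $\nu$. Let $\bm O$ be uniform on the sequences having joint type $\gamma$ with $\bm v$, and let $\bm O'$ be the output of a DMC $K$ with input $\bm v$. They can be coupled so that
\[
\E\,d_{\mathrm H}(\bm O,\bm O')\le n\|\gamma-\nu\times K\|_1+|\mathcal V||\mathcal O|\sqrt n.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $\imath$ be the information density between an arbitrary input $\bX$ and the output of a DMC, with $n\ge2$. Then $\E\big|\imath-\E[\imath|\bX]\big|=O(\sqrt n\log n)$, with a constant depending only on the size of the output alphabet.
\end{lemma}

Both lemmas are proved in the appendix.

\subsection{Batches and Labels}
Fix an integer $N\ge2$ and put $k=N^2$. Below, $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ with $N$ fixed. They are uniform in $P$, $W$, $\mu$, $B$ and $\varphi$.

Let $D_1,\dots,D_n$ be IID uniform on $[k]$ and independent of $(\bS,\bY,\Pi)$. Batch $t$ consists of the code positions $J_t=\{j:D_j=t\}$, which occupy the slots $I_t=\Pi(J_t)$. Let $\sigma_t:J_t\to I_t$ be the restriction of $\Pi$. Batches $1,\dots,N$ are called \emph{reserve} batches and the others \emph{active}. We write $J_{\le q}=J_1\cup\dots\cup J_q$, and likewise $I_{\le q}$. Define the \emph{code side} and the \emph{slot side} by
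\[
\mathcal A=(\bS,\bD),\qquad\mathcal B=(\tS,\tY,\tD).
\]
Whatever the value of $\bX$, the sequence $\tilde{\bX}$ is uniform on $\mathcal T_n(P)$, the pair $(\tY,\tilde{\bZ})$ is its output through $W^n$, and $\tD$ is IID and independent of these. Hence $\mathcal B$ is independent of $\bX$, and its law does not depend on $\mu$.

For $\beta\in[0,1]$, let $g(\beta)$ be the average over $i\in[n]$ of the conditional entropy of $\tilde S_i$ given $L$ and the other entries of $\tS$, each of them erased independently with probability $\beta$. Since $0\le g\le\log|\cS|$, we can fix $p\in\{0,\dots,N-1\}$ with
\begin{equation}\label{eq:plateau}
g\Big(\frac{p+1}k\Big)-g\Big(\frac pk\Big)\le\frac{\log|\cS|}N.
\end{equation}
For an active batch $t$, put
\[
C_t\triangleq\big(L,\tD,(\tS_{I_u})_{u>p,\,u\ne t}\big).
\]
The \emph{label} of a slot $i\in I_t$ is the quantized posterior
\[
\tilde T_i\triangleq\big(\lceil N\,\Prob\{\tilde S_i=s|C_t\}\rceil\big)_{s\in\cS}\in\mathcal L\triangleq\{0,\dots,N\}^{\cS}.
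\]
Slots in reserve batches get the label zero. In code order the labels are $T_j=\tilde T_{\Pi(j)}$.

Let $\Gamma$ be the joint type of $(\tS,\tY,\tD,\tT)$. It is a function of $\mathcal B$, so it is independent of $\bX$ and its law does not depend on $\mu$. Also $H(\Gamma)=O(\log n)$. For a value $\gamma$ of $\Gamma$, let $Q_\gamma$ be the conditional law of $(D,T)$ given $Y$ under $\gamma$, with arbitrary rows for the symbols $y$ that do not occur. This is a test channel with output alphabet $[k]\times\mathcal L$.

\begin{lemma}\label{lem:sym}
The following hold.
\begin{enumerate}
\item[(a)] Given $\Gamma$, the sides $\mathcal A$ and $\mathcal B$ are independent. Given $(\bS,\Gamma)$, the sequence $\bD$ is uniform on the conditional type class prescribed by $\Gamma$.
\item[(b)] Given $(\mathcal A,\mathcal B)$, the maps $\sigma_t$ are independent, and $\sigma_t$ is uniform on the bijections that carry $\bS_{J_t}$ to $\tS_{I_t}$. Consequently $\bT_{J_t}$ is uniform on the sequences whose joint type with $\bS_{J_t}$ is the one prescribed by $\Gamma$.
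\item[(c)] Given $(\bX,\Gamma)$, the sequence $(\bZ,\bD,\bT)$ is uniform on the conditional type class prescribed by $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The probability that $(\bS,\bD,\Pi,\tY)=(\bm s,\bm d,\pi,\tilde{\bm y})$ is
\[
P_{\bS}(\bm s)\,\frac{1}{k^n\,n!}\prod_{i=1}^nP_{Y|S}(\tilde y_i|\tilde s_i).
\]
This is the same for all $\pi$ consistent with given values of $\mathcal A$ and $\mathcal B$, which proves (b). Such $\pi$ exist exactly when $(\bm s,\bm d)$ and $(\tilde{\bm s},\tilde{\bm d})$ have the same joint type, and their number depends only on that type. Given the type, the pmf of $(\mathcal A,\mathcal B)$ is thus a function of $\bm s$ times a function of the slot side. As $\Gamma$ is a function of $\mathcal B$ that determines the type, (a) follows.

For (c), condition on $\bX=\bm x$ and let $\kappa$ be a permutation of the code positions that fixes $\bm x$. Reorder $(\bY,\bZ,\bD)$ by $\kappa$ and replace $\Pi$ with $\Pi\circ\kappa$. This preserves the joint law, leaves $\mathcal B$ unchanged, and reorders $(\bZ,\bD,\bT)$ by $\kappa$. These permutations act transitively on each conditional type class.
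\end{proof}

The next lemma says that the labels capture nearly all that $C_t$ reveals about batch $t$, and that their empirical law is close to that of a test channel.

\begin{lemma}\label{lem:labels}
For every active batch $t$,
\begin{equation}\label{eq:sufficient}
\E\big[|I_t|\,H_\Gamma(S|T,D=t)\big]-H(\tS_{I_t}|C_t)\le\frac nk\cdot\frac{|\cS|+\log|\cS|}{N}.
\end{equation}
Moreover,
\begin{equation}\label{eq:markov}
\E\|\Gamma-P\times W\times Q_\Gamma\|_1=o(1).
\end{equation}
\end{lemma}
\begin{proof}
Normalizing the vector $\tilde T_i$ gives a pmf that is at least $N/(N+|\cS|)$ times the posterior of $\tilde S_i$ given $C_t$. An empirical conditional entropy is at most the empirical cross-entropy with respect to these pmfs. Given $i\in I_t$, each other slot is missing from $C_t$ independently with probability $(p+1)/k$. Hence
\[
\E\big[|I_t|\,H_\Gamma(S|T,D=t)\big]\le\frac nk\Big(g\Big(\frac{p+1}k\Big)+\frac{|\cS|}N\Big).
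\]
Now expand $H(\tS_{I_t}|C_t)$ by the chain rule, and condition each term on all the other symbols of the batch. This gives $H(\tS_{I_t}|C_t)\ge\frac nkg(p/k)$. With \eqref{eq:plateau}, we obtain \eqref{eq:sufficient}.

For \eqref{eq:markov}, let $H(S|Y)$ be computed under $P\times W$. Each pair $(\tilde S_i,\tilde Y_i)$ has law $P\times W$. The divergence of the law of $(\tS,\tY)$ from $(P\times W)^n$ is $-\log P^n[\mathcal T_n(P)]\le|\mathcal X|\log(n+1)$. By the chain rule for divergence, every fixed set $I$ of slots satisfies
\[
H(\tS_I|\tY,\tS_{I^c})\ge|I|\,H(S|Y)-|\mathcal X|\log(n+1).
\]
For every $t\in[k]$, the labels on $I_t$ are determined by $(\tY,\tD,\tS_{I_t^c})$. Counting a conditional type class therefore gives
\[
\E\big[|I_t|\,H_\Gamma(S|Y,T,D=t)\big]\ge H(\tS_{I_t}|\tY,\tD,\tS_{I_t^c},\Gamma)\ge\frac nkH(S|Y)-O(\log n).
\]
Summing over $t$ yields $\E H_\Gamma(S|Y,D,T)\ge H(S|Y)-o(1)$. By concavity, $\E H_\Gamma(S|Y)\le H(S|Y)$. Thus $\E I_\Gamma(S;D,T|Y)=o(1)$, and Pinsker's inequality gives $\E\|\Gamma-\Gamma_{SY}\times Q_\Gamma\|_1=o(1)$. Finally, $\E\|\Gamma_{SY}-P\times W\|_1=O(n^{-1/2})$.
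\end{proof}

\subsection{Interpolation}
The following lemma is the core of the converse. Let
\[
\delta_N\triangleq\frac{4\log|\cS|+|\cS|+|\cS|\log(N+1)}{N}.
\]

\begin{lemma}\label{lem:interp}
There is a function $e_1\ge0$ with $\E\,e_1(\Gamma)\le n\delta_N+o(n)$ such that, for every value $\gamma$ of $\Gamma$,
\[
H(\bX|\bZ,L,\Pi,\Gamma=\gamma)\ge H(\bX|\bZ,\bD,\bT,\Gamma=\gamma)-e_1(\gamma).
\]
\end{lemma}
\begin{proof}
Let $q\in\{0,\dots,N-1\}$, to be chosen at the end. For $N\le t\le k$, define the observation
\[
O_t\triangleq\Big(\Gamma,\bD,\tD,\bZ,L,\ \bS_{J_{\le q}},\ (\bT_{J_u},\tS_{I_u})_{N<u\le t},\ (\sigma_u)_{u>t}\Big).
\]
In passing from $O_{t-1}$ to $O_t$, the receiver loses the matching between the positions and the slots of batch $t$. In exchange, it gets the labels of that batch in code order and its symbols in slot order.

Since $\bZ$ is always observed, we may use $\bS$ in place of $\bX$. Steps 1 and 2 hold separately for each value of $\Gamma$, on which they are conditioned. Steps 3 and 4 bound the averages of the resulting error terms.

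\emph{Step 1: the endpoints.}
Let $n_0=|J_{\le N}|$. It is a function of $\Gamma$ with mean $n/N$. Together, $O_N$ and $\sigma_1,\dots,\sigma_N$ determine $(\bZ,L,\Pi,\Gamma)$. By Lemma~\ref{lem:sym}(b), once $\bS_{J_{\le N}}$ and $\tS_{I_{\le N}}$ are added to $O_N$, these $N$ matchings say nothing more about $\bS$. Hence
\begin{equation}\label{eq:start}
H(\bS|\bZ,L,\Pi,\Gamma)\ge H(\bS|O_N,\bS_{J_{\le N}},\tS_{I_{\le N}})\ge H(\bS|O_N)-2n_0\log|\cS|.
\end{equation}
By parts (a) and (b) of the same lemma, $(\mathcal A,\bT)$ is independent of $\mathcal B$ given $\Gamma$. The components of $O_k$ that are functions of $\mathcal B$, other than $\Gamma$, can therefore be dropped:
\begin{equation}\label{eq:end}
H(\bS|O_k)=H(\bS|\bZ,\bD,\bT,\bS_{J_{\le q}},\Gamma)\ge H(\bS|\bZ,\bD,\bT,\Gamma)-n_0\log|\cS|.
\end{equation}

\emph{Step 2: one batch.}
Fix an active $t$ and abbreviate
\[
A=\bS_{J_t},\qquad\tilde A=\tS_{I_t},\qquad\Lambda=\bT_{J_t},\qquad\tilde\Lambda=\tT_{I_t}.
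\]
Let $G$ collect the components common to $O_{t-1}$ and $O_t$, so that $O_{t-1}=(G,\sigma_t)$ and $O_t=(G,\tilde A,\Lambda)$. The pair $(A,\sigma_t)$ determines $\tilde A$. By Lemma~\ref{lem:sym}(b), each of $\sigma_t$ and $\Lambda$ is independent of $\bS$ given $(G,A,\tilde A)$. The chain rule then gives
\begin{align*}
H(\bS|O_{t-1})&=H(A|G,\sigma_t)+H(\bS|G,A,\tilde A),\\
H(\bS|O_t)&=H(A|G,\tilde A,\Lambda)+H(\bS|G,A,\tilde A).
\end{align*}
The last terms are equal, so only the symbols of batch $t$ need to be compared. Define
\[
\alpha_t\triangleq I(A;\sigma_t|G,\Lambda,\tilde\Lambda),\qquad
\beta_t\triangleq I(A;\tilde\Lambda|G,\tilde A,\Lambda).
\]
As $(\sigma_t,\tilde\Lambda)$ determines $\Lambda$, we have
\[
H(A|G,\sigma_t)\ge H(A|G,\sigma_t,\tilde\Lambda)=H(A|G,\Lambda,\tilde\Lambda)-\alpha_t\ge H(A|G,\tilde A,\Lambda)-\beta_t-\alpha_t.
\]
Therefore
\begin{equation}\label{eq:step}
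H(\bS|O_{t-1})\ge H(\bS|O_t)-\alpha_t-\beta_t.
\end{equation}
Both $\alpha_t$ and $\beta_t$ are nonnegative functions of $\Gamma$.

\emph{Step 3: the average of $\alpha_t$.}
Let $n_\ell$ be the number of slots in $I_t$ with label $\ell$, and let $n_{s,\ell}$ be the number of these with symbol $s$. Given $(G,\Lambda,\tilde\Lambda)$, the matching $\sigma_t$ must preserve labels, so it has at most $\prod_\ell n_\ell!$ values. If $(A,\tilde A)$ is also given, then by Lemma~\ref{lem:sym}(b) it is uniform on the $\prod_{s,\ell}n_{s,\ell}!$ bijections that preserve both symbols and labels. Since $(A,\sigma_t)$ determines $\tilde A$,
\begin{align*}
\E\,\alpha_t&=H(\sigma_t|G,\Lambda,\tilde\Lambda)-H(\sigma_t|G,\Lambda,\tilde\Lambda,A,\tilde A)-H(\tilde A|G,\Lambda,\tilde\Lambda,A)\\
&\le\E\log\frac{\prod_\ell n_\ell!}{\prod_{s,\ell}n_{s,\ell}!}-H(\tilde A|G,\Lambda,\tilde\Lambda,A)\\
&\le\E\big[|I_t|\,H_\Gamma(S|T,D=t)\big]-H(\tilde A|G,\Lambda,\tilde\Lambda,A).
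\end{align*}
The tuple $(G,\Lambda,\tilde\Lambda,A)$ is a function of $(C_t,\Gamma)$ and
\[
\big(\mathcal A,\ (\bT_{J_u})_{N<u\le t},\ (\sigma_u)_{u>t}\big).
\]
By Lemma~\ref{lem:sym}, the conditional law of this last tuple given $\mathcal B$ depends only on $\Gamma$, $\tD$ and $(\tS_{I_u})_{u>t}$. All three are determined by $(C_t,\Gamma)$. It follows that
\[
H(\tilde A|G,\Lambda,\tilde\Lambda,A)\ge H(\tilde A|C_t,\Gamma)\ge H(\tilde A|C_t)-H(\Gamma).
\]
By \eqref{eq:sufficient}, for every $q$,
\begin{equation}\label{eq:alpha}
\E\,\alpha_t\le\frac nk\cdot\frac{|\cS|+\log|\cS|}N+O(\log n).
\end{equation}

\emph{Step 4: the average of $\beta_t$.}
By Lemma~\ref{lem:sym}(b), $\Lambda$ and $\tilde\Lambda$ are independent given $(G,A,\tilde A)$. Hence
\begin{equation}\label{eq:droplabel}
\E\,\beta_t\le I(A,\Lambda;\tilde\Lambda|G,\tilde A)=I(A;\tilde\Lambda|G,\tilde A).
\end{equation}
We compare batch $t$ with the reserve batches. Let $F=J_{\le N}\cup J_t$. Let $G^\circ$ be obtained from $(G,\tilde A)$ by deleting $\bD_F$ and $\bS_{J_{\le q}}$, while keeping the set $F$. It does not depend on $q$. Both $G^\circ$ and $\tilde\Lambda$ are functions of
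\[
\mathcal E\triangleq\big(\bS,\ \mathcal B,\ F,\ \bD_{F^c},\ (\bT_{J_u})_{N<u<t},\ (\sigma_u)_{u>t}\big).
\]
The law of the last two components given $(\mathcal A,\mathcal B)$ does not involve $\bD_F$. So, by Lemma~\ref{lem:sym}(a), the law of $\bD_F$ given $\mathcal E$ is uniform on a conditional type class of $\bS_F$.

Using Lemma~\ref{lem:couple}(b), couple $\bD_F$ with a sequence $\bD'_F$ that, given $\mathcal E$, is IID uniform on $[N]\cup\{t\}$. Given only $(\bS,F)$, the sequence $\bD_F$ is itself IID uniform on this set. Its joint counts with $\bS_F$ thus deviate from their means by $O(\sqrt n)$ on average, and so $\E\,d_{\mathrm H}(\bD_F,\bD'_F)=O(\sqrt n)$.

For $\mathcal K\subseteq[N]\cup\{t\}$, let $M_{\mathcal K}$ be the sequence indexed by $F$ whose $j$th entry is $(D_j,S_j)$ if $D_j\in\mathcal K$, and $D_j$ otherwise. Define $M'_{\mathcal K}$ in the same way from $\bD'_F$. By \eqref{eq:droplabel} and Lemma~\ref{lem:couple}(a),
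\begin{align*}
\E\,\beta_t&\le H(\tilde\Lambda|G^\circ,M_{[q]})-H(\tilde\Lambda|G^\circ,M_{[q]\cup\{t\}})\\
&\le H(\tilde\Lambda|G^\circ,M'_{[q]})-H(\tilde\Lambda|G^\circ,M'_{[q]\cup\{t\}})+o(n)\\
&=H(\tilde\Lambda|G^\circ,M'_{[q]})-H(\tilde\Lambda|G^\circ,M'_{[q+1]})+o(n).
\end{align*}
The equality holds because exchanging the values $t$ and $q+1$ in $\bD'_F$ preserves its joint law with $\mathcal E$. The last line telescopes in $q$, which gives
\begin{equation}\label{eq:beta}
\frac1N\sum_{q=0}^{N-1}\E\,\beta_t\le\frac{H(\tilde\Lambda|G^\circ)}N+o(n)\le\frac nk\cdot\frac{|\cS|\log(N+1)}N+o(n).
\end{equation}

To finish, choose $q$ to minimize $\sum_{t>N}\E\,\beta_t$, and set
\[
e_1=3n_0\log|\cS|+\sum_{t>N}(\alpha_t+\beta_t).
\]
The inequality of the lemma follows from \eqref{eq:start}, \eqref{eq:end} and \eqref{eq:step}. The bound on $\E\,e_1$ follows from \eqref{eq:alpha} and \eqref{eq:beta}.
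\end{proof}

\subsection{The Link Constraint}
\begin{lemma}\label{lem:link}
There is a function $e_2\ge0$ with $\E\,e_2(\Gamma)=O(\log n)$ such that, for every value $\gamma$ of $\Gamma$,
\[
H(\bX|\bZ,L,\Pi,\Gamma=\gamma)\ge H(\bX|\bZ,\Gamma=\gamma)-nB+nI_\gamma(Y;D,T|S)-e_2(\gamma).
\]
\end{lemma}
\begin{proof}
We abbreviate the condition $\Gamma=\gamma$ to $\gamma$. Since $L$ takes at most $e^{nB}$ values,
\[
H(\bX|\bZ,L,\Pi,\gamma)\ge H(\bX|\bZ,\gamma)-I(\bX;\Pi|\bZ,\gamma)-nB+H(L|\bS,\bD,\Pi,\gamma).
\]
The tuple $(\bS,\bD,\Pi,L)$ determines $(\tS,\tD,\tT)$. It therefore confines $\tY$ to a conditional type class of size at most $e^{nH_\gamma(Y|S,D,T)}$. As $L$ is a function of $\tY$,
\[
H(L|\bS,\bD,\Pi,\gamma)\ge H(\tY|\bS,\bD,\Pi,\gamma)-nH_\gamma(Y|S,D,T).
\]
The inequality of the lemma thus holds with
\[
e_2(\gamma)=I(\bX;\Pi|\bZ,\gamma)+\big[nH_\gamma(Y|S)-H(\tY|\bS,\bD,\Pi,\gamma)\big].
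\]
The bracket is nonnegative, again by counting a conditional type class. The first term has mean at most $H(\Gamma)$, because $I(\bX;\Pi|\bZ)=0$. So does the bracket, because $\E H_\Gamma(Y|S)\le H(Y|S)$ by concavity and $H(\tY|\bS,\bD,\Pi)=nH(Y|S)$.
\end{proof}

\subsection{Main Proof}
Fix $\delta>0$. Choose a finite set $\mathcal Q$ of test channels with output alphabet $[k]\times\mathcal L$, such that every test channel with this output alphabet is within $\ell_1$ distance $\delta$ of a member of $\mathcal Q$ in each row. Let $\Theta$ be such a member for $Q_\Gamma$. Its law does not depend on $\mu$. By \eqref{eq:markov},
\[
\Delta\triangleq\|\Gamma-P\times W\times\Theta\|_1\quad\text{satisfies}\quad\E\,\Delta\le\delta+o(1).
\]

Let $\eta$ refer to the alphabet $\cS\times\cY\times[k]\times\mathcal L$. Condition on $\Gamma=\gamma$, which fixes $\Theta$ and $\Delta$ and leaves the law of $\bX$ equal to $\mu$. By Lemmas~\ref{lem:sym}(c) and~\ref{lem:couple},
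\begin{align*}
H(\bX|\bZ,\bD,\bT,\Gamma=\gamma)&\ge H(\bX|\bZ,\bU)-n\eta\big(\Delta+O(n^{-1/2})\big),\\
H(\bX|\bZ,\Gamma=\gamma)&\ge H(\bX|\bZ)-n\eta\big(\Delta+O(n^{-1/2})\big).
\end{align*}
The entropies on the right are those of the memoryless system with input law $\mu$ and test channel $\Theta$. Also $|I_\gamma(Y;D,T|S)-c(\Theta)|\le4\eta(\Delta)$, since each of the four entropies in a conditional mutual information changes by at most $\eta(\Delta)$.

Insert these bounds into Lemmas~\ref{lem:interp} and~\ref{lem:link}. All error terms are nonnegative, so for each $\gamma$ we may take the better of the two main terms and subtract the sum of the errors. Averaging over $\Gamma$, and using $H(\bX|\bZ,L,\Pi)\ge H(\bX|\bZ,L,\Pi,\Gamma)$, we obtain
\begin{equation}\label{eq:means}
I(\bX;L,\bZ|\Pi)\le\E_\Theta\min\big\{I(\bX;\bZ,\bU),\ I(\bX;\bZ)+n(B-c(\Theta))\big\}+n\zeta
\end{equation}
for every $\mu$, where $\zeta=\delta_N+6\eta(\delta)+o(1)$.

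It remains to move the minimum inside the expectation in \eqref{eq:Psi}. Fix $\mu$, and put $d_Q(\bm x)=\E[\imath_Q|\bX=\bm x]$ and $d_0(\bm x)=\E[\imath_0|\bX=\bm x]$. Classify the codewords by
\[
K(\bm x)\triangleq\{Q\in\mathcal Q:\ d_Q(\bm x)\le d_0(\bm x)+n(B-c(Q))\}.
\]
The class $K=K(\bX)$ has entropy at most $|\mathcal Q|\log2$. A mutual information is at most the conditional divergence from any fixed output law, so
\[
I(\bX;\bZ,\bU|K=\kappa)\le\E[d_Q(\bX)|K=\kappa],\qquad I(\bX;\bZ|K=\kappa)\le\E[d_0(\bX)|K=\kappa].
\]
Apply \eqref{eq:means} to the law of $\bX$ given $K=\kappa$, for each $\kappa$. For fixed $Q$, the same one of the two terms is the smaller throughout a class. Therefore
\[
I(\bX;L,\bZ|\Pi)\le|\mathcal Q|\log2+\E\min\big\{d_\Theta(\bX),\ d_0(\bX)+n(B-c(\Theta))\big\}+n\zeta,
\]
where $\Theta$ and $\bX$ are independent. By Lemma~\ref{lem:conc}, the expectation equals $n\,\E\Psi(\mu,\Theta,B)+o(n)$.

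Given $\epsilon>0$, choose $N$ and then $\delta$ so that $\delta_N+6\eta(\delta)<\epsilon$. The inequality of Theorem~\ref{thm:conv} then holds with error $\epsilon$ for all $n$ beyond a threshold that depends only on $\epsilon$ and the alphabet sizes. This proves the theorem.

\section{Link Rates}\label{sec:rates}
Here $Z$ is constant. The cost $c(Q)$ is linear in the input law, with coefficients in $[0,\log|\cY|]$. Computing it under $P$ instead of $P_n$ therefore changes it by $o(1)$, uniformly in $Q$.

\subsection{Proof of Theorem~\ref{thm:code}}\label{sec:code}
Let $\mu_n$ be uniform on $\mathcal C_n$. Then $\imath_0=0$ and $\imath_Q\le\log|\mathcal C_n|$, so
\[
I(\bX;\bU)-\big|\log|\mathcal C_n|-n(B-c(Q))\big|^+\le n\Psi(\mu_n,Q,B)\le\min\{I(\bX;\bU),\ n(B-c(Q))\}.
\]
It follows that, for any sequence of test channels,
\begin{equation}\label{eq:equiv}
\Psi(\mu_n,Q_n,B)\to R\quad\Longleftrightarrow\quad H(\bX|\bU)=o(n)\ \text{ and }\ \limsup_{n\to\infty}c(Q_n)\le B-R.
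\end{equation}
By Corollary~\ref{cor:complete}, some sequence of relays of rate $B$ makes $\mathcal C$ decodable if and only if $\sup_Q\Psi(\mu_n,Q,B)\to R$. The theorem follows.

\subsection{Proof of Theorem~\ref{thm:free}}\label{sec:free}
Replace $U$ by the posterior $\lambda$ of $Y$ under the uniform prior. A general test channel then becomes a probability measure $m$ on the simplex of pmfs on $\cY$, with uniform barycenter, through $Q(d\lambda|y)=|\cY|\lambda(y)m(d\lambda)$. The set of such measures is weakly compact. With $f(v)=v\log v$ and $w_x=\sum_yW(y|x)\lambda(y)$,
\begin{align*}
I(\nu,W\cdot Q)&=|\cY|\int\Big[\sum_x\nu(x)f(w_x)-f\Big(\sum_x\nu(x)w_x\Big)\Big]m(d\lambda),\\
c(Q)&=|\cY|\int\sum_xP(x)\Big[\sum_yW(y|x)f(\lambda(y))-f(w_x)\Big]m(d\lambda).
\end{align*}
Both are continuous in $(\nu,m)$. In particular, the minimum in \eqref{eq:free} is attained when its constraint set is nonempty.

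\emph{Achievability.}
Let $Q$ attain the minimum and let $B=R+c(Q)$. Merge the values of $\lambda$ into finitely many cells of diameter at most $1/n$. This gives finite test channels $Q_n$ with $c(Q_n)\le c(Q)$ and
\begin{equation}\label{eq:nearly}
I(\nu,W\cdot Q_n)\ge I(\nu,V)-o(1)\quad\text{uniformly in }\nu.
\end{equation}
We now use the standard tensorization of the more capable order. Let $\bU$ and $\bm O$ be conditionally independent outputs of the DMCs $W\cdot Q_n$ and $V$ with input $\bX$. Put $F_j=(U_1,\dots,U_{j-1},O_{j+1},\dots,O_n)$. Telescoping and \eqref{eq:nearly} give
\[
I(\bX;\bU)-I(\bX;\bm O)=\sum_{j=1}^n\big[I(X_j;U_j|F_j)-I(X_j;O_j|F_j)\big]\ge-o(n).
\]
By Fano's inequality, every $V$-good code sequence thus has $H(\bX|\bU)=o(n)$. By \eqref{eq:equiv} and Theorem~\ref{thm:ach}, the relays $\varphi_{Q_n,B}$ make every such sequence of rate $R$ decodable.

\emph{Converse.}
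Suppose that relays $\varphi_n$ of rate $B$ serve every $V$-good code sequence of rate $R$. Such a sequence stays $V$-good when the worst permutation is applied at each $n$. It therefore satisfies $\mathsf J(\mu_n,\varphi_n)\to R$.

Fix $\epsilon>0$ and an input law $\nu$, and put $r=|I(\nu,V)-\epsilon|^+$. Since $0<R<I(P,V)$, there is $\alpha>0$ such that $P'=(P-\alpha\nu)/(1-\alpha)$ is a pmf with full support and
\[
0<R-\alpha r<(1-\alpha)I(P',V).
\]
By the coding theorem for constant composition codes \cite{CK}, there are $V$-good codes of length $\lfloor\alpha n\rfloor$ and rate $r$ whose compositions tend to $\nu$. There are also $V$-good codes on the remaining positions, of rate $(R-\alpha r)/(1-\alpha)$, that complete the composition to $P_n$. The product of the two is a $V$-good code sequence $\mathcal C^\nu$ of rate $R$.

Take finitely many laws $\nu_1,\dots,\nu_l$. The random test channel of Theorem~\ref{thm:conv} is the same for all the sequences $\mathcal C^{\nu_i}$. For each of them, $\Psi$ is at most $R+o(1)$ and its mean tends to $R$. Hence there is one sequence $(Q_n)$ for which $\Psi\to R$ for all $l$ code sequences.

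By \eqref{eq:equiv}, $\limsup c(Q_n)\le B-R$, and each $\mathcal C^{\nu_i}$ is decodable over $W\cdot Q_n$. Equivocation over a DMC is additive for product codes, so the first factor of $\mathcal C^{\nu_i}$ is decodable as well. Its rate is then asymptotically at most the single-letter mutual information, that is,
\[
\liminf_{n\to\infty}I(\nu_i,W\cdot Q_n)\ge I(\nu_i,V)-\epsilon,\qquad i\in[l].
\]
Taking a weak limit point of $(Q_n)$ shows that the closed sets
\[
\{Q:\ c(Q)\le B-R,\ \ I(\nu,W\cdot Q)\ge I(\nu,V)-\epsilon\},
\]
indexed by $(\nu,\epsilon)$, have the finite intersection property. By compactness they have a common member $Q$. For this member, $W\cdot Q$ is more capable than $V$ and $B\ge R+c(Q)$.

\subsection{Proof of Corollary~\ref{cor:examples}}\label{sec:examples}
Let $V=W$. The constraint in \eqref{eq:free} forces $I(X;U)=I(X;Y)$. As $X\to Y\to U$, this means that $P_{X|Y}(\cdot|Y)=P_{X|U}(\cdot|U)$ almost surely. So $Y^\ast$ is a function of $U$, and $I(Y;U|X)\ge H(Y^\ast|X)$. The choice $U=Y^\ast$ is feasible and gives equality.

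In the binary case, write $H(Y|U)=h(\delta')$ with $\delta'\le\frac12$. Mrs.\ Gerber's lemma \cite{WZ} states that $H(X|U)\ge h(p*\delta')$. The constraint at the uniform input gives $H(X|U)\le h(p*\delta)$, so $\delta'\le\delta$. Hence
\[
I(Y;U|X)=H(X|U)-H(Y|U)\ge h(p*\delta')-h(\delta')\ge h(p*\delta)-h(\delta).
\]
The last step is data processing, since $h(p*\delta)-h(\delta)$ is the cost of the binary symmetric test channel with crossover probability $\delta$. That test channel is feasible and gives equality.

In both cases the optimal $W\cdot Q$ is statistically equivalent to $V$. By Remark~\ref{rem:block}, at any larger link rate the receiver recovers $\bU$, and can then decode as reliably as over $V$. The converse for block error probability follows from Fano's inequality.

\section{Concluding Remarks}\label{sec:conclusion}
The optimality of compress-forward for an oblivious relay does not depend on the codebook being random. It holds for each code of a given composition once the order of the coordinates is hidden, and it determines the link rate both for a given code and for all codes designed for a given channel. We close with three questions that our results do not settle.

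\emph{1)} We treated one relay. For several relays with conditionally independent observations, it is natural to expect the theorem of \cite{AZCS} to hold code by code. Lemma~\ref{lem:interp} applies to the tuple of relay messages, but we have not shown that the resulting test channel can be replaced by separate test channels.

\emph{2)} Our results are first order. They do not determine the error exponent of a given interleaved code, nor the typical exponent proposed in \cite{WJ}. It is open whether memoryless test channels remain optimal for these criteria.

\emph{3)} A general code splits into polynomially many constant composition subcodes, and Theorem~\ref{thm:conv} applies to each of them, with a test channel that may depend on the composition. We do not know the best relay when it must serve several compositions that induce the same output distribution.

\appendices
\section{Proofs of Auxiliary Lemmas}
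\subsection{Proof of Lemma~\ref{lem:couple}}
For (a), we have $H(A|\bm O',G)\le H(A|\bm O,G)+H(\bm O|\bm O')$. Fano's inequality for each coordinate and the concavity of $\eta$ give $H(\bm O|\bm O')\le n\eta(\delta)$. The roles of the two sequences can be exchanged.

For (b), draw $\bm O'$ and let $\gamma'$ be its joint type with $\bm v$. Changing $\frac n2\|\gamma-\gamma'\|_1$ entries produces a sequence of joint type $\gamma$ with $\bm v$. Apply to both sequences the same uniformly random permutation among those that fix $\bm v$. The law of $\bm O'$ is unchanged, and the modified sequence becomes uniform on its conditional type class. Each count $n\gamma'(v,o)$ has mean $n\nu(v)K(o|v)$ and standard deviation at most $\sqrt n$, which gives the bound.

\subsection{Proof of Lemma~\ref{lem:conc}}
For channels without zero entries, a bounded differences argument applies directly \cite{PV}. We reduce to that argument by smoothing. Let $K$ be the DMC and $\bm O\in\mathcal O^n$ its output, and write
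\[
\imath=\log K^n(\bm O|\bX)+f,\qquad f=-\log P_{\bm O}(\bm O).
\]
Given $\bX$, the first term is a sum of independent variables and has variance $O(n)$.

Let $\delta=n^{-1/2}$. Let $P^\delta$ be the law obtained from $P_{\bm O}$ by replacing each entry, independently with probability $\delta$, by a uniform symbol. Put $f_\delta=-\log P^\delta(\bm O)$. Since $P^\delta\ge(1-\delta)^nP_{\bm O}$, we have $f-f_\delta\ge n\log(1-\delta)$. Also $\E[f-f_\delta]=-D(P_{\bm O}\|P^\delta)\le0$. Together these give
\[
\E|f-f_\delta|\le-2n\log(1-\delta)=O(\sqrt n).
\]
Changing one entry of $\bm O$ changes $f_\delta$ by at most $\log(|\mathcal O|/\delta)$, and the entries are independent given $\bX$. By the Efron--Stein inequality, the conditional variance of $f_\delta$ given $\bX$ is $O(n\log^2n)$. The lemma follows from the triangle inequality.

\begin{thebibliography}{99}
\bibitem{SSSK} A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, ``Communication via decentralized processing,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 7, 2008.
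\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 5, 1979.
\bibitem{SES} O. Simeone, E. Erkip, and S. Shamai, ``On codebook information for interference relay channels with out-of-band relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
\bibitem{TY} Y. Tian and A. Yener, ``Relaying for multiuser networks in the absence of codebook information,'' arXiv:1201.1941.
\bibitem{AZCS} I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, ``On the capacity of cloud radio access networks with oblivious relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 7, 2019.
\bibitem{WJ} H. Wu and H. Joudeh, ``Error exponents for oblivious relaying and connections to source coding with a helper,'' arXiv:2505.00567.
\bibitem{HPS} A. Homri, M. Peleg, and S. Shamai, ``Oblivious fronthaul-constrained relay for a Gaussian channel,'' arXiv:1510.08202.
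\bibitem{BSC} A. Bennatan, S. Shamai, and A. R. Calderbank, ``Soft-decoding-based strategies for relay and interference channels: Analysis and achievable rates using LDPC codes,'' arXiv:1008.1766.
\bibitem{AD} R. Ahlswede and G. Dueck, ``Good codes can be produced by a few permutations,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, no. 3, 1982.
\bibitem{GT} F. Guerra and F. L. Toninelli, ``The thermodynamic limit in mean field spin glass models,'' \emph{Commun. Math. Phys.}, vol. 230, 2002.
\bibitem{BM} J. Barbier and N. Macris, ``The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference,'' \emph{Probab. Theory Relat. Fields}, vol. 174, 2019.
\bibitem{Mon} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, no. 4, 2008.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2012.
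\bibitem{AKB} A. Ashikhmin, G. Kramer, and S. ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, no. 11, 2004.
\bibitem{LE} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 11, 2018.
\bibitem{LAL} Y. Liu, S. H. Advary, and C. T. Li, ``Nonasymptotic oblivious relaying and variable-length noisy lossy source coding,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2025.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.
\bibitem{KM} J. K\"orner and K. Marton, ``Comparison of two noisy channels,'' in \emph{Topics in Information Theory}. North-Holland, 1977.
\bibitem{CKim} T. M. Cover and Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.
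\bibitem{WZ} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 6, 1973.
\bibitem{PV} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 1, 2014.
\end{thebibliography}

\end{document}
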